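\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Frobenius-affine structures on alterations]{Frobenius-affine structures and Gauss maps\\ on alterations of algebraic varieties}
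\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex projective manifolds with an affine or projective structure form a short list. We show that in characteristic $p$ the corresponding class of varieties is universal. Every projective variety of dimension $n$ has an alteration by a smooth projective variety carrying a Frobenius-affine, and hence a Frobenius-projective, structure of level $N$, provided that $N=1$ or $p>n+1$. In particular, in every positive characteristic, every projective variety is dominated by a smooth one of the same dimension whose Gauss map is the Frobenius morphism. For smooth surfaces and $p\geq 5$, the alteration can be chosen to preserve the \'etale fundamental group. Thus these structures impose no restriction on that group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
Let $X$ be a smooth variety of dimension $n$ over an algebraically closed field $k$ of characteristic $p>0$, and let $N$ be a positive integer. An \emph{$F^N$-affine structure} on $X$ is a maximal atlas of \'etale maps to $\mbA^n$ whose transition functions are affine transformations with $p^N$-th powers of functions as coefficients. Using $\mbP^n$ and projective transformations instead, one obtains an \emph{$F^N$-projective structure}. Every $F^N$-affine structure induces an $F^N$-projective structure. These notions are due to Y. Hoshi for curves (cf.~\cite{Hos1}, \cite{Hos2}) and to Y. Wakabayashi in general (cf.~\cite{Wak1}). On curves they are the higher-level versions of Tango structures and of dormant $\mathrm{PGL}_2$-opers.

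Their complex models are very restrictive. By a theorem of S. Kobayashi and T. Ochiai, a complex projective surface with a projective structure is the plane, an \'etale quotient of an abelian surface, or a ball quotient (cf.~\cite{KO}). In higher dimension, P. Jahnke and I. Radloff showed that one only has to add \'etale quotients of certain abelian schemes over Shimura curves (cf.~\cite{JR}).

Wakabayashi proposed the corresponding classification in characteristic $p$ as a main goal of the theory (cf.~\cite[\S\,0.4]{Wak2}). He found obstructions in terms of Chern classes (cf.~\cite[Theorem B]{Wak1}), and pointed out how few examples were available in dimension $>1$. They came from projective spaces, abelian varieties and Tango curves, and he added the Fermat hypersurfaces of degree $p^N+1$ (cf.~\cite[\S\,4]{Wak2}).

\subsection*{0.2}
Our main result shows that the scarcity is only apparent: the varieties to be classified dominate all others. It is a refinement of A. J. de Jong's alteration theorem.

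\begin{intthm}[cf.\ Theorem \ref{Tmain} for the full statement]\label{TA}
Let $Y$ be a projective variety of dimension $n$ over $k$, and let $N$ be a positive integer. Suppose that $N=1$ or $p>n+1$. Then there exists an alteration $X\to Y$ such that $X$ is a smooth projective variety admitting an $F^N$-affine structure. In particular, $X$ admits an $F^N$-projective structure.
\end{intthm}

The full statement also places the inverse image of a given proper closed subset of $Y$ inside a divisor that is locally a union of coordinate hyperplanes for the affine structure. The tangent bundle of $X$ is an $N$-th Frobenius pull-back, so its $i$-th Chern class is divisible by $p^{Ni}$ in the Chow ring. For comparison, a complex projective manifold with an affine structure is an \'etale quotient of an abelian variety, so it dominates no positive-dimensional variety of general type.

\subsection*{0.3}
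The first application concerns Gauss maps. For singular projective models there is great freedom. S. Fukasawa and H. Kaji showed that every variety has a birational model with inseparable Gauss map (cf.~\cite{FK}). K. Furukawa and A. Ito realized every inseparable extension of function fields by a Gauss map when $p\neq2$ (cf.~\cite{FI}).

For a smooth projective variety, however, an embedding whose Gauss map has rank zero is a strong constraint (cf.~\cite{FFK}). Embeddings of smooth curves whose Gauss map is an iterate of Frobenius were studied in \cite{Kaj} and \cite[\S\,3]{Wak2}. We obtain such embeddings in every dimension, after a finite extension of an arbitrary function field.

\begin{intthm}[= Corollary \ref{CGauss}]\label{TB}
Let $Y$ and $N$ be as in Theorem \ref{TA}, with $n>0$. There is an alteration $X\to Y$, with $X$ smooth and projective, that has the following property. For all integers $M$, $m$ with $1\leq M\leq N$ and $1\leq m<p^M$, there is a closed immersion of $X$ into a projective space whose Gauss map of order $m$ is the $M$-th relative Frobenius morphism of $X$ followed by a closed immersion.
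\end{intthm}

\subsection*{0.4}
A complex projective structure is governed by its monodromy, so one might hope to classify at least the fundamental groups that occur. Our last result determines them when $p\geq5$: all of them occur. It also gives a uniformization statement for arbitrary surfaces.

\begin{intthm}[= Theorem \ref{Tsurf}]\label{TC}
Suppose that $p\geq5$. Let $Y$ be a smooth projective surface and $N$ a positive integer. Then there are a smooth projective surface $X$ with an $F^N$-affine structure and an alteration $X\to Y$ such that:
\begin{itemize}
\item[(i)] the homomorphism $\pi_1(X)\to\pi_1(Y)$ of \'etale fundamental groups is an isomorphism;
\item[(ii)] a finite abelian group of order prime to $p$ acts on $X$ over $Y$, preserving the affine structure, and its field of invariants is purely inseparable of degree $p^N$ over $k(Y)$.
\end{itemize}
In particular, the fundamental group of any smooth projective variety over $k$ is the fundamental group of a smooth projective surface with an $F^N$-affine structure.
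\end{intthm}

The level must be finite here (cf.\ Remark \ref{Rinf}). We do not know whether Theorem \ref{TA} holds when $N\geq2$ and $p\leq n+1$.

\subsection*{0.5}
Put $q=p^N$. The proofs start from two observations.
\begin{itemize}
\item If $e\equiv1 \pmod q$, then $w^e$ is $w$ times a $q$-th power. Hence extracting an $e$-th root of an affine coordinate preserves an $F^N$-affine structure, although the cover is ramified. Every integer prime to $p$ divides such an $e$.
\item After a family of curves is pulled back by the $N$-th Frobenius morphism of its base, all functions on the old base become $q$-th powers. They may then serve as coefficients of affine transformations.
\end{itemize}
The first observation gives a version of Y. Kawamata's covering trick (cf.~\cite{Kaw}) that respects affine structures (\S\,\ref{S2}). The second, combined with a weighted blow-up of the nodes, carries an affine structure from the base of a family of nodal curves to an orbifold model of its total space (\S\,\ref{S3}).

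The induction on the dimension follows de Jong (cf.~\cite{dJ}). The use of pointed rational curves together with Abhyankar's lemma comes from F. Bogomolov and T. Pantev (cf.~\cite{BP}; see also \cite{AdJ}). Cyclic covers of projective line bundles were used by S. Mukai to propagate Tango's construction to higher dimensions, for a different purpose (cf.~\cite{Muk}). The centrality of inertia groups in \S\,\ref{S5} is an argument of S. Abhyankar and W. Fulton (cf.~\cite{Ful}).

\subsection*{Notation and Conventions}
We fix $k$, $p$ and $N$ as above, and put $q:=p^N$. We also fix a positive integer $e_0$ satisfying
\[
e_0\equiv 1 \pmod q,\qquad (p-1)!\mid e_0 .
\]

Varieties are integral, and points are closed unless they are called generic. An \emph{alteration} is a surjective, generically finite morphism of projective varieties. The \emph{local degrees} of a finite flat morphism are the lengths of the local rings of its fibers. We write $F^{(N)}_{X/k}:X\to X^{(N)}$ for the $N$-th relative Frobenius morphism, and $R^q$ for the ring of $q$-th powers in a ring $R$.

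A \emph{nodal curve} over $S$ is a flat projective morphism whose geometric fibers are connected curves with at most nodes. A \emph{pointed} nodal curve is also equipped with finitely many disjoint sections in its smooth locus.

We use Abhyankar's lemma in the following form (cf.~\cite[Exp.\,XIII, \S\,5]{SGA1}). Let $R=k[[w_1,\dots,w_n]]$. A finite extension of $\Frac(R)$ that is unramified outside $w_1\cdots w_r=0$, and tamely ramified along this divisor, is contained in $\Frac(R[w_1^{1/d},\dots,w_r^{1/d}])$ for some $d$ prime to $p$. We also use its version for discrete valuation rings, and the purity of the branch locus.

\section{Frobenius-affine structures and Gauss maps}\label{S1}

In this section, we describe an $F^N$-affine structure by a subspace of the function field. We then construct the projective embeddings that it determines.

\subsection{}
Let $K$ be the function field of an $n$-dimensional variety. If $x_1,\dots,x_n$ is a $p$-basis of $K$, then the monomials in the $x_i$ with all exponents $<q$ form a basis of $K$ over $K^q$. A \emph{generic affine structure} on $K$ is a $K^q$-subspace of the form
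\[
A=\langle x_1,\dots,x_n\rangle:=K^q\oplus K^qx_1\oplus\dots\oplus K^qx_n ,
\]
where $x_1,\dots,x_n$ is a $p$-basis. For curves, compare the Tango functions of \cite{Hos2}.

We shall extend $A$ along finite separable extensions, along the inclusions $K\subseteq\Frac(\hO_{Z,z})$ for points $z$ of a normal model $Z$, and along composites of these. Each such extension $K\subseteq K_1$ satisfies $K_1=K\otimes_{K^q}K_1^q$. Hence a $p$-basis remains a $p$-basis, and
\begin{equation}\label{Edesc}
(K_1^q\cdot A)\cap K=A .
\end{equation}
We denote $K_1^q\cdot A$ again by $A$. For $w\neq0$ and any integer $e\equiv1\pmod q$, we have
\begin{equation}\label{Eroot}
w\in A\iff w^e\in A .
\end{equation}

Suppose that $K_1$ is the fraction field of a power series ring $R$ over $k$. A regular system of parameters $w_1,\dots,w_n$ of $R$ contained in $A$ is called a system of \emph{$A$-coordinates}. In that case $A=\langle w_1,\dots,w_n\rangle$.

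For a normal model $Z$ of $K$, put $\mcA_Z:=A\cap\mcO_Z$. This is a coherent $\mcO_Z^q$-submodule of $\mcO_Z$ with torsion-free quotient. The quotient embeds locally into a free module, so it stays torsion-free after completion. Therefore
\begin{equation}\label{Ecomp}
\widehat{\mcA}_{Z,z}=A\cap\hO_{Z,z}.
\end{equation}

\begin{lemma}\label{Lreg}
Let $X$ be a smooth variety and $A$ a generic affine structure on $k(X)$. Suppose that every completed local ring of $X$ has $A$-coordinates. Then the \'etale maps to $\mbA^n$ given by $n$ local sections of $\mcA_X$ form an $F^N$-affine structure on $X$.
\end{lemma}

\begin{proof}
By \eqref{Ecomp}, near each point there are \'etale coordinates $x_1,\dots,x_n$ lying in $\mcA_X$. For any such coordinates, the monomials with exponents $<q$ form a basis of $\mcO_X$ over $\mcO_X^q$. Hence $\mcA_X=\mcO_X^q\oplus\bigoplus_i\mcO_X^qx_i$ locally. Two such systems therefore differ by a unique invertible affine transformation with coefficients in $\mcO_X^q$. Conversely, any such transformation produces another system of the same kind.
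\end{proof}

\subsection{}
Let $X\hookrightarrow\mbP(W)$ be the closed immersion defined by a space $W$ of sections of a line bundle $\mathcal{L}$. If the map $W\otimes\mcO_X\to J_m(\mathcal{L})$ to the bundle of $m$-jets is surjective, then it defines a morphism from $X$ to a Grassmann variety. This is the \emph{Gauss map of order $m$} (cf.~\cite[\S\,1.1]{Wak2}). The next proposition is a variant of the construction in \cite[\S\,2]{Wak2}.

\begin{prop}\label{PGauss}
Let $X$ and $A$ be as in Lemma \ref{Lreg}, with $X$ projective, and let $1\leq m<q$. Then $X$ has a closed immersion into a projective space whose Gauss map of order $m$ is $F^{(N)}_{X/k}$ followed by a closed immersion.
\end{prop}

\begin{proof}
Write $F:=F^{(N)}_{X/k}$. Let $\mcA_m\subseteq F_*\mcO_X$ be the submodule generated by products of $m$ sections of $\mcA_X$. It is locally free, with basis the monomials of degree $\leq m$ in affine coordinates. Since $m<q$, taking $m$-jets is $\mcO_X^q$-linear. The jets of these monomials form a basis of $J_m(\mcO_X)$. So for each line bundle $\mcN$ on $X^{(N)}$ we obtain an isomorphism
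\begin{equation}\label{Ejet}
F^*(\mcA_m\otimes\mcN)\xrightarrow{\ \sim\ }J_m(F^*\mcN).
\end{equation}

Take $\mcN$ very ample, and so positive that $W:=H^0(X^{(N)},\mcA_m\otimes\mcN)$ generates $\mcA_m\otimes\mcN$ and embeds $X^{(N)}$ into a Grassmann variety. Regard $W$ as a subspace of $H^0(X,F^*\mcN)$. It separates points because it contains $H^0(X^{(N)},\mcN)$, and it separates tangent vectors by \eqref{Ejet}. Thus it defines a closed immersion of $X$. By \eqref{Ejet} again, the Gauss map of order $m$ is the composite of $F$ with the embedding of $X^{(N)}$.
\end{proof}

The case $m=1$ of \eqref{Ejet} also gives $\Omega_X\cong F^*(\mcA_1/\mcO_{X^{(N)}})$, as mentioned in the Introduction.

\section{Affine orbifolds and their coverings}\label{S2}

In this section, we allow tame orbifold points. We show that they can be removed by an abelian covering without losing the affine structure.

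\subsection{}
Let $Z$ be a normal projective variety of dimension $n$, and let $A$ be a generic affine structure on $k(Z)$. Let $\Delta=\bigcup_i\Delta_i$ be a reduced divisor on $Z$, with a positive integer $\nu_i$, called the \emph{multiplicity}, attached to each irreducible component.

\begin{defi}\label{Dorb}
A \emph{chart} at $z\in Z$ is a presentation $\hO_{Z,z}=R^G$, where $R=k[[w_1,\dots,w_n]]$ and $G$ is a finite group of diagonal substitutions, satisfying the following conditions:
\begin{itemize}
\item[(a)] $w_1,\dots,w_n$ are $A$-coordinates;
\item[(b)] if $\Delta_{i_1},\dots,\Delta_{i_r}$ are the distinct components of $\Delta$ through $z$, suitably ordered, then the pull-back of the Weil divisor $\Delta_{i_j}$ to $\Spec R$ is $\nu_{i_j}\dv(w_j)$;
\item[(c)] $G$ fixes $w_{r+1},\dots,w_n$.
\end{itemize}
We call $(Z,\Delta,A)$ an \emph{affine orbifold} if every point has a chart and the groups $G$ have bounded order. If all these groups are trivial, we call it an \emph{affine pair}.
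\end{defi}

The order of $G$ is prime to $p$, and it is divisible by each $\nu_{i_j}$. For an affine pair, $Z$ is smooth and $\Delta$ has simple normal crossings. Moreover, $A$ defines an $F^N$-affine structure on $Z$ by Lemma \ref{Lreg}.

An affine pair can be made into an affine orbifold with all multiplicities equal to $e_0$. One replaces each $R$ by
\begin{equation}\label{Echart}
R[w_1^{1/e_0},\dots,w_r^{1/e_0}],
\end{equation}
and condition (a) holds by \eqref{Eroot}.

\begin{prop}\label{Pcover}
Let $(Z,\Delta,A)$ be an affine orbifold. Let $e\equiv1\pmod q$ be a positive integer divisible by the orders of all the groups $G$. Then there are finitely many ample effective Cartier divisors $H_\lambda$ on $Z$, and a finite Galois covering $X\to Z$ with group $\prod_\lambda\mu_e$, with the following properties.
\begin{itemize}
\item[(i)] The divisor $\Delta+\sum_\lambda H_\lambda$ is reduced. The inertia group along each component of $H_\lambda$ is the $\lambda$-th factor $\mu_e$.
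\item[(ii)] Let $R^G$ be the chart at $z\in Z$. The completed local ring of $X$ at any point over $z$ is isomorphic, over $R^G$, to
\[
R\bigl[\,s_\lambda^{1/e}\bigm| z\in H_\lambda\,\bigr],
\]
where $s_\lambda$ is a local equation of $H_\lambda$. The elements $w_1,\dots,w_r$ and these $s_\lambda^{1/e}$ are part of a system of $A$-coordinates.
\end{itemize}
In particular, $X$, the inverse image of $\Delta$, and $A$ form an affine pair.
\end{prop}

\begin{proof}
If $\Delta$ is empty, take $X=Z$. Otherwise, note that each $(e/\nu_i)\Delta_i$ is Cartier, because in a chart it is defined by the invariant element $w_j^e$, where $i=i_j$. Choose an effective Cartier divisor $P$ so ample that, for every $i$, the divisor
\[
M_i:=(e/\nu_i)\Delta_i+eP
\]
is ample and the $\mcO_Z^q$-module $A\cap\mcO_Z(qM_i)$ is generated by its space $W_i\subseteq k(Z)$ of global sections. This is possible by Serre's theorem: if $\mcO_Z$ acts through $q$-th powers, this module is $\mcA_Z\otimes\mcO_Z(M_i)$.

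In the chart at $z$, define $g_i\in R$ as follows. Start with a local equation of $P$, and multiply it by $w_j$ if $i=i_j$ for some $j\leq r$. Then $g_i^e\in R^G$ is a local equation of $M_i$.

\smallskip
\emph{Choice of the branch divisors.} Partition $Z$ into reduced strata according to the set of components of $\Delta$ passing through a point. By (b) and (c), the stratum through $z$ is smooth, with completed local ring $k[[w_{r+1},\dots,w_n]]$. By \eqref{Edesc}, \eqref{Ecomp} and (c), the elements $1,w_{r+1},\dots,w_n$ lie in $\widehat{\mcA}_{Z,z}$. This module is generated by $g_i^{eq}W_i$ over the $q$-th powers, and $q$-th powers are constant modulo the square of the maximal ideal. Hence $W_i$ generates the $1$-jets of the restriction of $\mcO_Z(qM_i)$ to every stratum.

For each $i$, choose $n+1$ general elements $f_{i0},\dots,f_{in}\in W_i$. For $\lambda=(i,l)$, put
\[
H_\lambda:=\dv(f_\lambda)+qM_i,\qquad s_\lambda:=g_i^{eq}f_\lambda\in A\cap R^G .
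\]
Since $1$-jets are generated, the usual dimension count in Bertini's theorem applies. It shows that the $H_\lambda$ cut out, on every stratum, smooth divisors meeting transversally. Thus at most $n$ of the $s_\lambda$ vanish at $z$. Those that vanish, together with $w_1,\dots,w_r$ and some of the remaining $w_j$, form a system of $A$-coordinates of $R$.

Let $X$ be the normalization of $Z$ in the field generated by all the $f_\lambda^{1/e}$. Along a component of $H_\lambda$, the order of $f_{\lambda'}$ is congruent modulo $e$ to $1$ if $\lambda'=\lambda$, and to $0$ otherwise. Kummer theory now gives the Galois group and assertion (i).

\smallskip
\emph{Local structure.} The ring
\[
R_1:=R[y_\lambda]_\lambda/(y_\lambda^e-s_\lambda)_\lambda
\]
is a product of copies of the regular ring displayed in (ii). Identify $y_\lambda$ with $g_i^qf_\lambda^{1/e}$, and let $G$ act on $R_1$ so that it fixes each $f_\lambda^{1/e}$. Normalization commutes with completion, so
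\[
X\times_Z\Spec R^G=\Spec R_1^G .
\]

Let $\chi_j$ be the character by which $G$ acts on $w_j$. For $j\leq r$, the group acts on each of $y_{i_j0},\dots,y_{i_jn}$ by $\chi_j^q$. At any closed point of $\Spec R_1$, one of these $n+1$ elements is nonzero. So an element of $G$ fixing that point lies in the kernel of $\chi_j^q$, hence of $\chi_j$, for every $j\leq r$. By (c), it is trivial.

Thus $G$ permutes the local factors of $R_1$ freely, and the local factors of $R_1^G$ are isomorphic to those of $R_1$. Finally, $s_\lambda^{1/e}\in A$ by \eqref{Eroot}. This proves (ii).
\end{proof}

\subsection{}
Coverings with small local degrees can now be dominated.

\begin{cor}\label{Ctame}
Let $(X_0,D_0,A)$ be an affine pair. Let $\Gamma\to X_0$ be a finite flat surjection that is \'etale outside $D_0$ and has all local degrees $<p$. Then there is a finite separable surjection $X\to X_0$ that factors through $\Gamma$, such that $X$, the inverse image of $D_0$, and $A$ form an affine pair.
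\end{cor}

\begin{proof}
Over a completed local ring $R$ of $X_0$, the scheme $\Gamma$ is a disjoint union of finite flat schemes of degree $<p$. The Galois group of the splitting field of its generic fiber therefore embeds into a product of symmetric groups on fewer than $p$ letters. This group has order prime to $p$ and exponent dividing $e_0$. By Abhyankar's lemma, the generic fiber splits completely over the fraction field of \eqref{Echart}.

Apply Proposition \ref{Pcover} to the orbifold with charts \eqref{Echart}, and let $X_1\to X_0$ be the resulting covering. The generic fiber of $\Gamma$ splits completely over the fraction field of every completed local ring of $X_1$. Let $X$ be the normalization of $X_1$ in a residue field of the generic fiber of $\Gamma\times_{X_0}X_1$. Then $X$ maps to $\Gamma$ and is \'etale over $X_1$, so it has the required properties.
\end{proof}

\section{Affine structures on families of nodal curves}\label{S3}

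In this section, we pass from an affine structure on the base of a family of curves to an affine orbifold over its total space (cf.\ Proposition \ref{Pcurve}).

Throughout the section, $(S,D,A_S)$ is an affine pair of dimension $n-1$, and $f:\mcC\to S$ is a pointed nodal curve that is smooth over $S\setminus D$. For $y\in\mcC$ we write
\[
O:=\hO_{\mcC,y},\qquad \Lambda:=\hO_{S,f(y)}=k[[t_1,\dots,t_{n-1}]],
\]
where the $t_i$ are $A_S$-coordinates and $D$ is defined by $t_1\cdots t_r$.

\subsection{}
Let $\Sigma\subseteq\mcC$ be the locus of nodes. At a point of $\Sigma$ we have
\begin{equation}\label{Enode}
O=\Lambda[[u,v]]/(uv-t_1^{m_1}\cdots t_r^{m_r}),
\end{equation}
and $\mcC$ has a presentation of the same form \'etale locally (cf.~\cite[2.23 and 3.3]{dJ}). The ideal $(u,v)$ is a Fitting ideal of $\Omega_{\mcC/S}$. In particular, this ideal and the exponents $m_i$ do not depend on the presentation.

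We call $f$ \emph{simple} if exactly one $m_i$ is nonzero at each node, and the two branches at the nodes can be ordered in a way that is locally constant along $\Sigma$. For a simple curve we fix such an ordering, and we take $u$ to be a coordinate on the first branch. The following lemma is in the spirit of \cite[\S\,3]{dJ}.

\begin{lemma}\label{Lsimple}
After pulling back to a suitable finite covering of $(S,D)$ that is again an affine pair, $\mcC$ has a normalized blow-up, centered in $\Sigma$, which is a simple pointed nodal curve.
\end{lemma}

\begin{proof}
We first make all the exponents $m_i$ even. If $p$ is odd, then $e_0$ is even, and we apply Proposition \ref{Pcover} to the charts \eqref{Echart} of $S$. If $p=2$, we replace $S$ by its normalization in $k(S)^{1/2}$, equipped with $A_S^{1/2}$.

Number the components of $D$ globally, and order $t_1,\dots,t_r$ accordingly. At a node, put
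\[
h_0:=1,\qquad h_j:=t_1^{m_1/2}\cdots t_j^{m_j/2},
\]
so that $uv=h_r^2$. For each initial segment of the global numbering, take the ideal $(u,v,h_j)$, where $t_1,\dots,t_j$ are the coordinates belonging to that segment. These local ideals do not depend on any choice, and they glue to an ideal sheaf supported in $\Sigma$. Take the normalized blow-up of the product of these sheaves.

In the toric model \eqref{Enode}, this blow-up subdivides the cone along the hyperplanes $\ord u=\ord h_j$ and $\ord v=\ord h_j$. The maximal cones are those given by $\ord h_{j-1}\leq\ord u\leq\ord h_j$ with $m_j>0$, together with their images under $u\leftrightarrow v$. Such a cone gives the affine piece
\[
u'v'=t_j^{m_j/2},\qquad u'=u/h_{j-1},\quad v'=h_j/u .
\]
So the blow-up is a nodal curve over $S$, with one nonzero exponent at each node. Declare the branch with coordinate $u/h_{j-1}$ to be the first one, and likewise the branch with coordinate $v/h_{j-1}$ in the other pieces. This rule is invariant under $u\leftrightarrow v$ and under multiplication by units, so it is globally defined. The marked sections do not meet $\Sigma$, so they lift.
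\end{proof}

\subsection{}
Assume from now on that $f$ is simple. We call $x\in k(\mcC)$ \emph{monomial} if at every $y\in\mcC$ it can be written as
\begin{equation}\label{Emon}
x=\alpha+\beta u^c,\qquad \alpha\in\Frac(\Lambda[O^q]),\quad\beta\in\Frac(\Lambda)^\times,\quad c\in\mbZ\setminus p\mbZ,
\end{equation}
where $u$ is subject to the following conditions:
\begin{itemize}
\item at an unmarked smooth point, $O=\Lambda[[u]]$ and $c=1$;
\item at a marked point, $O=\Lambda[[u]]$ and the section is defined by $u$;
\item at a node, $O=\Lambda[[u,v]]/(uv-t_i^m)$ for some $v$, $i$ and $m$.
\end{itemize}
At a node the order of the branches does not affect this condition, since $v^c=t_i^{mc}u^{-c}$.

The relative differential $dx=c\beta u^c\,du/u$ is a rational section of $\omega_{\mcC/S}$. Its order along a marked section is $c-1$. At a node, the difference of its orders along the two branches of $t_i=0$ is $mc$. Hence \emph{$c$ is constant along each marked section and along each connected component of $\Sigma$.}

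\begin{lemma}\label{Lmon}
A function $x\in k(\mcC)$ is monomial in each of the following cases:
\begin{itemize}
\item[(i)] the generic fiber is the projective line with coordinate $x$, and the point $x=\infty$ is marked;
\item[(ii)] $N=1$, the differential $dx$ is nonzero on the generic fiber, and all its zeros and poles there are marked.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We work over $\Lambda$. The closed fiber is a tree of projective lines. For a component $P$ of it, choose sections $a,b$ through two distinct unmarked smooth points of the fiber lying on $P$. We identify these sections with their $x$-coordinates in $\Frac(\Lambda)$.

The line bundle $\mcO(a)$ defines a morphism to $\mbP^1_\Lambda$ that is an isomorphism on $P$ and contracts the other components. The images of $a$, $b$, $\infty$ are disjoint sections. Normalizing them to be $0$, $1$, $\infty$, we see that this morphism is
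\[
u_P:=(x-a)/(b-a).
\]

Let $y\in P$ be a smooth point of the fiber. If $y$ lies on the section $\infty$, take $u=1/u_P$. Otherwise take $u=u_P-\gamma$ for a suitable $\gamma\in\Lambda$. Then \eqref{Emon} holds with $c=-1$ and $c=1$ respectively.

Now let $y=P\cap P'$ be a node, with $P$ on the side of $\infty$. Let $a',b'$ be the sections chosen for $P'$, and put
\[
u:=u_P-u_P(a')=\frac{x-a'}{b-a},\qquad v:=\frac1{u_{P'}}=\frac{b'-a'}{x-a'} .
\]
These functions are regular at $y$, they generate the maximal ideal of the fiber there, and $uv\in\Lambda$. After multiplying $v$ by a unit, they give a presentation of the node. We have $x=a'+(b-a)u$, so \eqref{Emon} holds with $c=1$.

\smallskip
(ii) The divisor of $dx$ is Cartier, and it is supported on the marked sections and $f^{-1}(D)$. In each of our local models, such a divisor is the divisor of a Laurent monomial in $u,t_1,\dots,t_r$. At a node this holds because the branch $u=t_i=0$ has order $m$ in the local class group. Thus
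\[
dx=\beta u^c\epsilon\,du/u,\qquad \beta\in\Frac(\Lambda)^\times,\quad\epsilon\in O^\times,
\]
with $c=1$ at an unmarked smooth point.

Let $\delta$ be the continuous $\Lambda$-linear derivation of $O$ with $\delta u=u$, and with $\delta v=-v$ at a node. Since $\delta^p=\delta$, both $O$ and $\Frac(O)$ are direct sums of eigenspaces indexed by $\mathbb{F}_p$. The kernel of $\delta$ on $\Frac(O)$ is $\Frac(\Lambda[O^p])$, because $\Frac(O)$ is generated by $u$ over this field.

Let $\epsilon=\sum_l\epsilon_l$ be the decomposition into eigenvectors. As $\delta$ takes values in the maximal ideal, $\epsilon_0$ is a unit and the other $\epsilon_l$ are not. The element $\delta x=\beta u^c\epsilon$ has no component of eigenvalue $0$. Hence $\epsilon_{-c}=0$, and so $p\nmid c$. It follows that
\[
x=\alpha+\beta u^c\epsilon',\qquad \delta\alpha=0,\qquad \epsilon':=\sum_{l\neq-c}\frac{\epsilon_l}{c+l}\in O^\times .
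\]
Multiply $u$ by a $c$-th root of $\epsilon'$, and at a node divide $v$ by the same root. This gives \eqref{Emon}.
\end{proof}

\subsection{}
Let $S'$ be the normalization of $S$ in $k(S)^{1/q}$. Together with the inverse image of $D$ and the structure $A_S^{1/q}$, it is an affine pair, with coordinates $\tau_i:=t_i^{1/q}$. Put $\mcC':=\mcC\times_SS'$, which is a normal variety.

If $x$ is monomial, then $dx\neq0$ on the generic fiber. So $x$ and a $p$-basis of $k(S')$ form a $p$-basis of $k(\mcC')$. We denote by $A$ the generic affine structure on $k(\mcC')$ spanned by $A_S^{1/q}$ and $x$.

\begin{prop}\label{Pcurve}
Suppose that $f$ is simple and that $x$ is monomial. Then there is a normalized blow-up $Z\to\mcC'$, centered at the nodes, such that $(Z,\Delta,A)$ is an affine orbifold for suitable multiplicities. Here $\Delta$ is the inverse image of the union of $f^{-1}(D)$ and the marked sections.
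\end{prop}

\begin{proof}
Let $O'=O\otimes_\Lambda\Lambda^{1/q}$ be the completed local ring of $\mcC'$ over $y$. Every element of $\Lambda$ is a $q$-th power in $O'$. Hence $\alpha$ and $\beta$ in \eqref{Emon} are $q$-th powers in $\Frac(O')$, and over this field
\begin{equation}\label{Elocal}
A=\langle u^c,\tau_1,\dots,\tau_{n-1}\rangle .
\end{equation}
Let $a$ be the integer with $0<a<q$ and $ac\equiv1\pmod q$.

At a smooth point of the fiber, put $u=w^a$ and $G=\mu_a$. By \eqref{Eroot} and \eqref{Elocal}, the elements $w,\tau_1,\dots,\tau_{n-1}$ are $A$-coordinates. We have $a=1$ at an unmarked point. So this is a chart, provided that we give each marked section its multiplicity $a$, and all other components of $\Delta$ multiplicity $1$.

At a node, the equation of $\mcC'$ is $uv=\tau^{qm}$, where $\tau=\tau_i$ for some $i$. Put $b:=q^2m-a$, a positive integer prime to $p$. The ideals $(u)$ and $(v)$ are determined by the ordered branches, and $a$, $b$ are locally constant along $\Sigma$. Hence the ideals $(u^b,v^a)$ glue to an ideal sheaf supported at the nodes. Let $Z$ be its normalized blow-up.

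The normalized blow-up of $(u^b,v^a)$ on the surface $uv=\tau^{qm}$ is covered by two toric pieces, $\mbA^2/\mu_a$ and $\mbA^2/\mu_b$. In coordinates $w_1,w_2$ on $\mbA^2$, they are given respectively by
\begin{align*}
(u,v,\tau)&=(w_2^a,\ w_1^{qm}w_2^b,\ w_1w_2^q),\\
(u,v,\tau)&=(w_1^{qm}w_2^a,\ w_2^b,\ w_1w_2^q).
\end{align*}
In both cases a root of unity $\zeta$ acts by $(w_1,w_2)\mapsto(\zeta^{-q}w_1,\zeta w_2)$. This action is free outside the origin. The exceptional divisor is $w_2=0$.

In both pieces, $\tau/w_1$ and $u^c/w_2$ are $q$-th powers. By \eqref{Elocal}, the functions $w_1$, $w_2$ and $\tau_j$ ($j\neq i$) lie in $A$. They are $A$-coordinates at the origin. At another point $(\gamma,0)$ of the exceptional curve, the group is trivial and we use $w_1-\gamma$ in place of $w_1$.

Condition (c) holds because the group fixes each $\tau_j$ with $j\neq i$. For condition (b), note that the local branches of $\Delta$ lie on different irreducible components. Indeed, they are distinguished by their images in $S$ and by whether they are exceptional. The groups have bounded order, so $(Z,\Delta,A)$ is an affine orbifold.
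\end{proof}

\section{Frobenius-affine alterations}\label{S4}

In this section, we prove Theorems \ref{TA} and \ref{TB} by induction on the dimension.

\subsection{}
The hypothesis $p>n+1$ enters only through the following lemma.

\begin{lemma}\label{Lpencil}
Let $\mcC_0\to S_0$ be a nodal curve with smooth generic fiber over a projective variety of dimension $n-1$. Let $\Gamma\subseteq\mcC_0\times\mbP^1$ be the incidence scheme of a general pencil in a sufficiently ample linear system. Then $\Gamma$ is irreducible and birational to $\mcC_0$, and $\Gamma\to S_0\times\mbP^1$ is finite and flat with local degrees $\leq n+1$. If $p>n+1$, this morphism is generically \'etale.
\end{lemma}

\begin{proof}
Choose a very ample linear system on which every subscheme of length $\leq n+2$ imposes independent conditions. Call a member \emph{bad} if its intersection with some fiber has length $\geq n+2$, possibly infinite, at some point $y$.

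If $y$ is a smooth point of its fiber, this imposes $n+2$ conditions, and $y$ moves in dimension $n$. If $y$ is a node, the length is the sum of the orders of vanishing on the two branches. A member that is bad at $y$ then contains the subscheme $\Spec k[[u,v]]/(uv,u^a,v^b)$ of the fiber, for some positive $a,b$ with $a+b=n+1$. This imposes $n$ conditions, and the nodes move in dimension $\leq n-2$.

So the bad members form a set of codimension $\geq2$, and a general pencil avoids them. Then $\Gamma$ is a relative effective Cartier divisor over $S_0\times\mbP^1$, with local degrees $\leq n+1$. By flatness, all its components have dimension $n$. The base locus of the pencil has codimension $\geq2$, so $\Gamma$ is irreducible and birational to $\mcC_0$. Finally, the local degree at a general point is the inseparable degree. It must be $1$ if $p>n+1$.
\end{proof}

\subsection{}
We use three standard facts about stable pointed curves.
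\begin{itemize}
\item Every projective variety of positive dimension has an alteration that is the total space of a stable pointed curve, with smooth generic fiber, over a projective variety (cf.~\cite[4.11--4.22]{dJ}).
\item A smooth stable pointed curve over the function field of a projective variety extends to a stable pointed curve over a normal alteration of that variety (cf.~\cite[2.24]{dJ}). Over a normal base, such an extension is unique.
\item Forgetting marked sections defines a contraction morphism to a stable pointed curve, as long as enough sections remain for stability (cf.~\cite{Knu}).
\end{itemize}

\begin{thm}\label{Tmain}
Let $Y$ be a projective variety of dimension $n$, and let $T\subsetneq Y$ be a closed subset. Suppose that $N=1$ or $p>n+1$. Then there are an affine pair $(X,D_X,A)$ and an alteration $X\to Y$ such that $D_X$ contains the inverse image of $T$. In particular, $X$ is smooth and projective, and it admits an $F^N$-affine structure.
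\end{thm}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Note that the hypothesis passes from $n$ to $n-1$. By the first fact above, we may assume that $Y$ is the total space of a stable pointed curve $\mcC_0\to S_0$ with smooth generic fiber.

\smallskip
\emph{The case $p>n+1$.} Take $\Gamma\to S_0\times\mbP^1$ as in Lemma \ref{Lpencil}, and let $x$ be the coordinate on $\mbP^1$. Choose a closed subset $B\subsetneq S_0\times\mbP^1$ outside which $\Gamma$ is \'etale. Enlarge $B$ so that it contains $S_0\times\{0,1,\infty\}$ and the image of $T\times_{\mcC_0}\Gamma$.

The points of $B$ in the generic fiber become rational over a finite extension of $k(S_0)$. Marking them gives a pointed projective line, which extends to a stable pointed curve over a normal alteration $S_1\to S_0$. Forgetting all the sections except $0,1,\infty$ maps this curve to $S_1\times\mbP^1$. Choose a closed subset $T_1\subsetneq S_1$ outside which the curve is smooth and the inverse image of $B$ is the union of the marked sections.

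Apply the induction hypothesis to $(S_1,T_1)$, pull the curve back, and apply Lemma \ref{Lsimple}. We obtain a simple pointed nodal curve $\mcC$ over an affine pair $(S,D,A_S)$, together with an alteration $\mcC\to S_0\times\mbP^1$. The inverse image of $B$ lies in the union of the marked sections and the fibers over $D$.

By Lemma \ref{Lmon}, (i), the function $x$ is monomial. Propositions \ref{Pcurve} and \ref{Pcover} therefore give an affine pair $(X_0,D_0,A)$ and an alteration $X_0\to S_0\times\mbP^1$ such that $D_0$ contains the inverse image of $B$.

Apply Corollary \ref{Ctame} to the pull-back of $\Gamma$ to $X_0$. The resulting affine pair $(X,D_X,A)$ maps to $\Gamma$. This map is an alteration, because $\Gamma$ is irreducible and finite over $S_0\times\mbP^1$. The composite $X\to\Gamma\to\mcC_0$ has the required properties.

\smallskip
\emph{The case $N=1$.} Choose a function $x$ on the generic fiber of $\mcC_0$ with $dx\neq0$. After a finite extension of $k(S_0)$, add to the marked points the zeros and poles of $dx$ and the points of $T$ in the generic fiber. Extend the result to a stable pointed curve over a normal alteration $S_1\to S_0$. Forgetting the new sections maps this curve to $\mcC_0\times_{S_0}S_1$. Choose $T_1\subsetneq S_1$ outside which the curve is smooth and the inverse image of $T$ lies in the marked sections.

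As before, the induction hypothesis and Lemma \ref{Lsimple} give a simple pointed nodal curve over an affine pair. The function $x$ is monomial by Lemma \ref{Lmon}, (ii). Propositions \ref{Pcurve} and \ref{Pcover} now produce the required alteration.
\end{proof}

\begin{cor}[= Theorem \ref{TB}]\label{CGauss}
Let $X$ be as in Theorem \ref{Tmain}, with $n>0$. For $1\leq M\leq N$ and $1\leq m<p^M$, the variety $X$ has a closed immersion into a projective space whose Gauss map of order $m$ is $F^{(M)}_{X/k}$ followed by a closed immersion.
\end{cor}

\begin{proof}
The span of $A$ over $k(X)^{p^M}$ is a generic affine structure of level $M$, and it contains all $A$-coordinates. Apply Proposition \ref{PGauss} with $M$ in place of $N$.
\end{proof}

\section{Fundamental groups of Frobenius-affine surfaces}\label{S5}

In this final section, we prove Theorem \ref{TC}. We first construct an orbifold model of a purely inseparable extension of the given function field. We then modify it at finitely many points, so that the orbifold structure contributes nothing to the fundamental group.

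Throughout the section, $p\geq5$, and $Y$ is a smooth projective surface with function field $K$.

\subsection{}
We begin with an equivariant version of the construction in \S\,\ref{S4}.

\begin{lemma}\label{Lmodel}
There are a purely inseparable extension $K'/K$ of degree $q$, a normal projective model $Z_1$ of $K'$ mapping to $Y$, a divisor $\Delta$ on $Z_1$ with multiplicities, and a generic affine structure $A$ on $K'$, with the following properties.
\begin{itemize}
\item[(i)] Every point has a presentation $\hO_{Z_1,z}=R^G$ as in Definition \ref{Dorb} that satisfies (a) and (b). The groups $G$ have bounded order, and they are trivial outside $\Delta$.
\item[(ii)] The extension $R/R^G$ is unramified in codimension one outside $\Delta$.
\item[(iii)] Condition (c) holds at every smooth point of $Z_1$.
\end{itemize}
\end{lemma}

\begin{proof}
A Lefschetz pencil gives a blow-up $\mcC_0$ of $Y$ that is a nodal curve over $\mbP^1$ with smooth generic fiber (cf.~\cite[Exp.\,XVII]{SGA7}). Let $t$ be a coordinate on the base. Choose a pencil $(s_0:s_1)$ as in Lemma \ref{Lpencil}, with no base point at a node, and put $x=s_0/s_1$. Then $\Gamma\to\mbP^1\times\mbP^1$ is generically \'etale, with local degrees $\leq3$.

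\smallskip
\emph{A tame covering of the base.} Let $Q\subseteq\mcC_0$ be the zero scheme of the relative Wronskian $s_1ds_0-s_0ds_1$, a section of a twist of $\omega_{\mcC_0/\mbP^1}$. At a smooth point of a fiber, the pencil has vanishing orders $0\leq i<j\leq3$, and the Wronskian has order $i+j-1\leq4$ on that fiber. At a node, the member through the node has orders $i,j\geq1$ on the branches, with $i+j\leq3$. The Wronskian has the same orders there.

Thus $Q\to\mbP^1$ is finite and flat with local degrees $\leq4<p$. It follows that the critical values of $x$ on the generic fiber are rational over a tamely ramified Galois extension of $k(t)$ whose ramification indices divide $e_0$.

We may choose $t$ so that the branch points $a_1,\dots,a_l$ of this extension are finite. Choose three further distinct points $a_0,a',a''\in k$, and adjoin
\[
\Bigl(\frac{t-a_i}{t-a_0}\Bigr)^{1/e_0}\quad(1\leq i\leq l),\qquad\bigl((t-a')(t-a'')^{q-2}\bigr)^{1/(q-1)^2}.
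\]
Let $S\to\mbP^1$ be the resulting tame Galois covering, and let $G_0$ be its group. Its ramification index is $1$, $e_0$ or $(q-1)^2$ over each finite point, and it is $q-1$ over $\infty$. So at each point of $S$ there is a formal parameter $w$ such that $t$ is a constant plus $w^d$, for some integer $d\equiv1\pmod q$. By \eqref{Eroot}, the structure $A_S:=\langle t\rangle$ has $A_S$-coordinates everywhere.

\smallskip
\emph{The model.} Let $B\subseteq\mbP^1\times\mbP^1$ be the union of the branch locus of $\Gamma$ and the lines $x=0,1,\infty$. Its points in the generic fiber are rational over $k(S)$. Let $\mcC\to S$ be the corresponding stable pointed curve of genus $0$. It exists over $S$ itself, because the moduli space of such curves is a proper scheme carrying a universal curve (cf.~\cite{Knu}).

Choose a finite $G_0$-stable set $D\subseteq S$ containing the ramification points. Enlarge it so that, outside $D$, the curve $\mcC$ is smooth and the inverse image of $B$ is the union of the marked sections. The curve $\mcC$ is simple, with the first branch at each node taken on the side of $x=\infty$.

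By Lemma \ref{Lmon}, (i), and Proposition \ref{Pcurve}, we obtain an affine orbifold $(Z_0,\Delta_0,A)$ with $A=\langle x,\tau\rangle$, where $\tau:=t^{1/q}$. The group $G_0$ acts on $\mcC$ by the uniqueness of stable models. It fixes $x$ and respects the order of the branches. Hence it acts on $Z_0$, preserving $\Delta_0$ and its multiplicities. The stabilizers of points have order prime to $p$, and they are trivial outside $\Delta_0$.

The quotient $Z_0/G_0$ is a model of $k(x,\tau)$ that maps to $\mbP^1\times\mbP^1$. Let $Z_1$ be its normalization in the separable extension $K':=K(\tau)$. Then $Z_1$ maps to $\Gamma$, and hence to $Y$. Let $\Delta$ be the inverse image of $\Delta_0/G_0$.

\smallskip
\emph{The presentations.} Given $z\in Z_1$, choose $z_0\in Z_0$ with the same image $\bar z$ in $Z_0/G_0$. Let $R$ be obtained from the chart at $z_0$ by extracting roots as in \eqref{Echart}.

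By Abhyankar's lemma and purity, $\Frac(R)$ is the largest separable extension of $\Frac(\hO_{Z_0,z_0})$ that is unramified in codimension one outside $\Delta_0$, and is tame of index dividing $e_0\nu_i$ along each component of multiplicity $\nu_i$. This description is invariant under the stabilizer of $z_0$. Hence $\Frac(R)$ is Galois over $\Frac(\hO_{Z_0/G_0,\bar z})$, of bounded degree prime to $p$.

As in the proof of Corollary \ref{Ctame}, the generic fiber of $\Gamma$ splits completely over $\Frac(R)$. Therefore $\hO_{Z_1,z}=R^G$ for a subgroup $G$ of that Galois group. This subgroup is trivial if $z\notin\Delta$. Assertion (ii) holds by construction.

The components of $\Delta_0$ are of three kinds: marked sections, exceptional curves, and strict transforms of fiber components. Two components of the same kind are disjoint, and $G_0$ preserves each kind. So $G$ preserves each ideal $(w_j)$ with $j\leq r$, and these ideals lie over different components of $\Delta$. Since $G$ has order prime to $p$ and $\dim R=2$, its cotangent representation is a sum of characters.

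The group $G$ fixes $x$ and $\tau$, so it preserves $A\cap R$. Averaging therefore gives $A$-coordinates that are eigenvectors, the first $r$ of which generate the same ideals $(w_j)$.

The ramification index of $R$ over $Z_0/G_0$ along $(w_j)$ depends only on the corresponding component of $\Delta_0/G_0$. Hence the index over $Z_1$ depends only on the corresponding component of $\Delta$, and we take it as the multiplicity. This proves (i).

Finally, if $R^G$ is regular, then $G$ is generated by reflections. By (ii), each reflection in $G$ fixes every $w_j$ with $j>r$. This proves (iii).
\end{proof}

\subsection{}\label{SSsurgery}
Choose a finite set $\Xi\subseteq\Delta$ that contains all singular points of $Z_1$ and meets every component of $\Delta$. For $z\in\Xi$, the ring $R^G$ is the completed local ring of a toric surface. Its cone $\sigma$ is spanned by the vectors $b_1,b_2$ dual to $w_1,w_2$. Its lattice $L$ contains $L_0:=\mbZ b_1\oplus\mbZ b_2$ with index $|G|$.

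Since $|G|$ is prime to $p$, the vectors $b_1,b_2$ form a basis of $L/qL$. We say that $v\in L$ has \emph{color $i$} if $v\equiv b_i\pmod{qL}$.

\begin{lemma}\label{Llattice}
There are vectors $b_1=v_0,v_1,\dots,v_l=b_2$ in $L\cap\sigma$, lying in this order on distinct rays, such that:
\begin{itemize}
\item[(i)] their colors alternate;
\item[(ii)] they generate $L$;
\item[(iii)] if $b_2$ is primitive, then $v_{l-1}$ is a multiple of a vector $v$ with $L=\mbZ v\oplus\mbZ b_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The rays through the vectors in any coset of a sublattice of finite index are dense. Since $L=L_0+qL$, every class of $L/L_0$ contains vectors of color $1$ in the interior of $\sigma$. Choose one in each class, on distinct rays. Together with $b_1$ and $b_2$, they generate $L$.

If $b_2$ is primitive, extend it to a basis $v',b_2$ with $b_1=|G|v'+jb_2$ for some integer $j$. Take $i\gg0$ with $|G|i\equiv j\pmod q$, and put $v:=v'+ib_2$. Then
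\[
|G|v=b_1+(|G|i-j)b_2
\]
has color $1$, and its ray is closer to $b_2$ than the interior rays already chosen. Add this vector to the list.

Finally, between any two neighbors of the same color, insert a vector of the other color.
\end{proof}

At each $z\in\Xi$, subdivide $\sigma$ by these rays. The resulting modification is the normalized blow-up of an ideal supported at $z$. We thus obtain a projective birational morphism $Z\to Z_1$. Let $\Delta_Z$ be the inverse image of $\Delta$. Keep the multiplicities of the old components, and give the exceptional curve of $v_j$ the divisibility of $v_j$ in $L$ as its multiplicity.

\begin{lemma}\label{Lorb}
The triple $(Z,\Delta_Z,A)$ is an affine orbifold.
\end{lemma}

\begin{proof}
By Lemma \ref{Lmodel}, only the points over $\Xi$ need to be considered. The cone spanned by $v_j,v_{j+1}$ gives a piece $\mbA^2/G_j$, with coordinates $w_1',w_2'$ dual to these two vectors. The diagonal group $G_j$ has order $[L:\mbZ v_j+\mbZ v_{j+1}]$, which is prime to $p$ by Lemma \ref{Llattice}, (i).

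Choose $d\equiv1\pmod q$ divisible by $|G|$. Then $w_1^d,w_2^d$ are invariant monomials, and $A=\langle w_1^d,w_2^d\rangle$. Their exponents in $w_1',w_2'$ are their pairings with $v_j,v_{j+1}$. Modulo $q$, these exponents are $(1,0)$ and $(0,1)$ in some order. Hence $w_1',w_2'\in A$.

Subtracting constants, we obtain $A$-coordinates at every point. The stabilizer of a point fixes each coordinate that is nonzero there. This gives (a) and (b) everywhere. It gives (c) except possibly at the origin of the last piece, in the case where $w_2=0$ is not a branch of $\Delta$.

In that case $b_2$ is primitive, by Lemma \ref{Lmodel}, (ii). By Lemma \ref{Llattice}, (iii), the linear form with value $0$ on $v_{l-1}$ and $1$ on $b_2$ is integral on $L$. So the corresponding coordinate is invariant, and (c) holds there too.
\end{proof}

\subsection{}
Let $X\to Z$ be the covering given by Proposition \ref{Pcover}, with branch divisors $H_\lambda$ and group $G_1=\prod_\lambda\mu_e$.

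\begin{thm}[= Theorem \ref{TC}]\label{Tsurf}
The surface $X$ has a $G_1$-invariant $F^N$-affine structure, and $k(X)^{G_1}$ is purely inseparable of degree $q$ over $K$. The map $\pi_1(X)\to\pi_1(Y)$ is an isomorphism. Consequently, the fundamental group of any smooth projective variety over $k$ is that of a smooth projective surface with an $F^N$-affine structure.
\end{thm}

\begin{proof}
The first sentence holds because $k(X)^{G_1}=K'$ and $A$ is defined over $K'$.

\smallskip
\emph{Surjectivity.} A connected \'etale Galois covering of $Y$ stays connected over $Z$, since $K'/K$ is purely inseparable. As $G_1$ is generated by inertia groups, the extension $k(X)/K'$ has no nontrivial subextension unramified over $Z$. Hence the covering stays connected over $X$. This shows that $\pi_1(X)\to\pi_1(Y)$ is surjective.

\smallskip
For injectivity, let $V\to X$ be a connected finite \'etale covering. We show that it is dominated by the pull-back of an \'etale covering of $Y$. Replacing $k(V)$ by the compositum of its conjugates, we may assume that it is Galois over $K'$, with group $\Pi$.

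\smallskip
\emph{Removing the divisors $H_\lambda$.} The reduced inverse image of $H_\lambda$ in $V$ is smooth, by Proposition \ref{Pcover}, (ii). It is connected, because it supports an ample divisor on a surface. So it is a single $\Pi$-stable curve.

Its inertia group $I_\lambda$ is therefore normal in $\Pi$. This group has order $e$, and it acts faithfully by scalars on the normal bundle of the curve. That character is invariant under conjugation, so $I_\lambda$ is central. Moreover, $I_\lambda$ maps onto the $\lambda$-th factor of $G_1$. Hence the subgroup $I$ generated by all the $I_\lambda$ maps isomorphically onto $G_1$.

Put $E:=k(V)^I$. Then $E/K'$ is Galois and unramified along every $H_\lambda$, and
\[
k(V)=E\cdot k(X).
\]
Let $R$ be the ring of a chart of $Z$. Since $V\to X$ is \'etale, the field $E\cdot\Frac(R)$ is contained in the Kummer extension generated by the $s_\lambda^{1/e}$. It is unramified along each $s_\lambda=0$, so it equals $\Frac(R)$. Consequently, $E$ is unramified outside $\Delta_Z$. Along each component of $\Delta_Z$ it is tame, with ramification index dividing the multiplicity.

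\smallskip
\emph{Removing $\Delta$.} Let $z\in\Xi$, and return to the presentation $\hO_{Z_1,z}=R^G$ used in \S\,\ref{SSsurgery}. By the previous step, Abhyankar's lemma and purity, $E$ splits completely over $\Frac(R)$. So its completion at a point over $z$ lies between $\Frac(R^G)$ and $\Frac(R)$. It is the toric covering attached to some lattice $L'$ with $L_0\subseteq L'\subseteq L$.

Write $v_j=\nu v$ with $v$ primitive in $L$. The ramification index of this covering along the curve of $v_j$ is the order of $v$ in $L/L'$. For $0<j<l$, this index divides the multiplicity $\nu$, so $v_j\in L'$. Also $v_0,v_l\in L_0$. By Lemma \ref{Llattice}, (ii), we conclude that $L'=L$.

Thus the normalization of $Z_1$ in $E$ is \'etale over each point of $\Xi$. Since $\Xi$ meets every component of $\Delta$, the extension $E/K'$ is unramified along every prime divisor of $Z_1$.

\smallskip
\emph{Descent to $Y$.} Since $K'/K$ is purely inseparable, we have $E=E_0\otimes_KK'$ for a Galois extension $E_0/K$. Each prime divisor of $Y$ is dominated by a prime divisor of $Z_1$, and the corresponding extension of discrete valuation rings is finite and radicial. By the topological invariance of \'etale coverings, $E_0$ is unramified along every prime divisor of $Y$. By purity, it defines an \'etale covering of $Y$. Its pull-back to $X$ is $V$, which proves injectivity.

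\smallskip
For the last assertion, note that the fundamental group of any smooth projective variety is that of a smooth projective surface. In dimension $\geq3$ this follows from the Lefschetz theorem (cf.~\cite[Exp.\,XII, Corollaire 3.5]{SGA2}). In dimension $\leq1$, take a product with a projective space.
\end{proof}

\begin{rema}\label{Rinf}
Taking $Y=\mbP^2$ gives, for every finite $N$, a simply connected smooth projective surface with an $F^N$-affine structure. This is impossible at infinite level, that is, for a compatible system of structures of all levels. Indeed, a simply connected smooth projective variety with an $F^\infty$-projective structure is a projective space, and a projective space of positive dimension has no $F^\infty$-affine structure (cf.~\cite[Theorem C]{Wak1}). So Theorem \ref{TC} fails for $N=\infty$. The present paper does not address the classification at infinite level.
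\end{rema}

\begin{rema}
Two questions remain open at finite level. First, when $N\geq2$ and $p\leq n+1$, a general pencil may have a point of local degree $p$ on some fiber, and Corollary \ref{Ctame} no longer applies. Second, for $n\geq2$ our alterations are inseparable, because of the base change $S'\to S$ in Proposition \ref{Pcurve}. We do not know whether they can be chosen generically \'etale.
\end{rema}

\end{document}
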